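\documentclass[a4paper,10pt,oneside,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\numberwithin{equation}{section}

\newlist{thmlist}{enumerate}{1}
\setlist[thmlist,1]{label={\upshape(\roman*)},ref={(\roman*)}}

\newcommand{\A}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hook}{\hookrightarrow}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Maps}{Maps}
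\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\VDiv}{VDiv}
\DeclareMathOperator{\Zer}{Zer}

\title{Virtual Cartier divisors and the tautological line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\parskip 0.2cm

\section{Introduction}

\subsection{}

Let $Z \hook X$ be a regular closed immersion of schemes.
The usual universal property of the blow-up describes its points with values in an $X$-scheme $S$ only when $Z$ pulls back to an effective Cartier divisor on $S$.
Khan and Rydh \cite{KR} described them for every $S$: they are the \emph{virtual Cartier divisors on $S$ lying over $(X,Z)$}.
This moduli problem makes sense for any quasi-smooth closed immersion of derived schemes.
Their main theorem \cite[Thm.~4.1.5]{KR} says that it is represented by a derived scheme with the properties expected of a blow-up.

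This note gives a shorter and more elementary proof of that theorem, with all nine of its assertions and no additional hypotheses.
The idea is that a function on $S$, together with a nullhomotopy of its restriction to a divisor $D$, is just a section of the ideal of $D$.
Consequently a morphism $S \to \A^n$, together with a virtual Cartier divisor lying over $(\A^n,\{0\})$, is just a diagram
\[
  \sO_S^n \twoheadrightarrow \sL \to \sO_S
\]
with $\sL$ a line bundle.
No equation or homotopy is left over, and such diagrams are by definition the $S$-points of the total space of the tautological line bundle on $\bP^{n-1}$.
The theorem can be read off from this description.

\subsection{}

In \cite[\S 4.2]{KR} the case of $\{0\} \hook \A^n$ is treated chart by chart.
The standard charts of the classical blow-up are shown to embed in the moduli stack by a computation of path spaces between algebra structures, and to cover it by means of a cotangent complex criterion for invertibility.
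The proof in \emph{op.\ cit.}\ also draws on the theory of blow-ups of regular ideals \cite[Exp.~VII, Prop.~1.8]{SGA6} and on Micali's theorem on symmetric and Rees algebras \cite{Micali}.

None of these ingredients is needed here.
Beyond the basic formalism of derived schemes, we use the functors of points of vector bundles and projective bundles, the conormal sheaf of a zero section, and the Koszul relations between the variables of a polynomial ring.
In particular, the comparison with the classical blow-up is deduced from the other assertions by one exact sequence (\ref{sssec:classical}).
No result of \cite{KR} is assumed.

\subsection{}

We keep from \cite{KR} the definitions, the formal proof of base change, the reduction to the origin in $\A^n$, and the construction of the morphisms in parts \ref{all/cov} and \ref{all/exc} of the theorem.
The equivalence between virtual and generalized Cartier divisors is \cite[Prop.~3.2.6]{KR}; see also \cite[Constr.~2.1]{BL}.
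We reprove it from Lemma~\ref{lem:adj}, a coordinate-free form of \cite[Lems.~2.3.5 and 3.1.5]{KR}.
Our translation of the defining conditions into a single surjectivity is an elementary counterpart of \cite[Rem.~4.1.3(iii)]{KR}.

The closest later result is due to Annala \cite[Prop.~2.7]{AnnalaChern}, \cite[Thm.~122]{AnnalaThesis}, who describes the blow-up of the zero locus of a section by diagrams dual to the one above.
He obtains this as a consequence of the theorem of Khan and Rydh.
The point of this note is that the description can be verified directly, so that the implication can be reversed.

Hekking \cite{Hekking} and Hekking--Khan--Rydh \cite{HKR} construct blow-ups in arbitrary closed centres, using derived Rees algebras and representability theorems for Weil restrictions.
The first step in the proof of Proposition~\ref{prop:special} can be viewed as evaluating their Weil restriction in its simplest case, but we do not use their theory.

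\subsection{}

Sect.~\ref{sec:qs} fixes notation and records the universal property of a zero locus, which Sect.~\ref{sec:div} applies to divisors.
In Sect.~\ref{sec:blow} we state the theorem (\ref{thm:all}), compute the blow-up of the origin (\ref{prop:special}), and deduce the general case.


\section{Quasi-smooth immersions}
\label{sec:qs}

\subsection{Conventions}

\subsubsection{}
Derived schemes are modelled on simplicial commutative rings.
Fibred products, fibres and inverse images are derived unless we say otherwise, and $S_\cl$ is the classical truncation of $S$.
By a \emph{vector bundle} we mean a locally free module of finite rank.
A morphism of connective modules is \emph{surjective} if it is so on $\pi_0$.
For vector bundles this can be tested on residue fields.

If $\sE$ is a vector bundle on $S$, then $\bV_S(\sE)$ and $\bP_S(\sE)$ are the derived $S$-schemes whose $T$-points are, respectively, the morphisms $\sE|_T \to \sO_T$ and the surjections from $\sE|_T$ to a line bundle (see e.g.\ \cite[\S 3.1]{Khan}).
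For $\sE = \sO_S^n$ they are $S \times \A^n$ and $S \times \bP^{n-1}$, where $\A^n$ and $\bP^{n-1}$ are the usual schemes over $\bZ$ and $\bP^{-1} = \varnothing$.

\subsubsection{}
A closed immersion $Z \hook X$ is \emph{quasi-smooth} if $X$ has a Zariski cover on each member of which it is a base change of $\{0\} \hook \A^n$, for some $n \geqslant 0$.
Its \emph{conormal sheaf} $\sN_{Z/X}$, the cotangent complex shifted by $[-1]$, is then a vector bundle, whose rank is the \emph{virtual codimension}.
A morphism is \emph{quasi-smooth} if, locally on the source, it is such an immersion followed by a smooth morphism.
It is \emph{proper} if its classical truncation is.

\subsubsection{}
The \emph{ideal} of a closed immersion $T \hook S$ is the connective $\sO_S$-module
\[
  \sI_T = \Fib(\sO_S \to \sO_T),
\]
where we omit the direct image from the notation.
We regard it as an object of $\Qcoh(S)_{/\sO_S}$, and write $\Maps_{/\sO_S}$ for mapping spaces in that $\infty$-category.
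The ideal is contravariant in $T$.
Since $T \to S$ is affine, it commutes with base change in $S$.

\subsection{Zero loci}

\subsubsection{}
A \emph{cosection} on $S$ is an object $\sigma : \sE \to \sO_S$ of $\Qcoh(S)_{/\sO_S}$ with $\sE$ a vector bundle.
Its \emph{zero locus} is defined by the cartesian square
\[
  \begin{tikzcd}
    \Zer(\sigma) \ar[hookrightarrow]{r}\ar{d} & S \ar{d}{\sigma} \\
    S \ar[hookrightarrow]{r}{0} & \bV_S(\sE).
  \end{tikzcd}
\]
Thus $\Zer(\sigma)_\cl$ is cut out in $S_\cl$ by the image of $\pi_0(\sigma)$.
A cosection $f : \sO_S^n \to \sO_S$ is the same as a morphism $f : S \to \A^n$, and then $\Zer(f) = S \times_{\A^n} \{0\}$.

A morphism of cosections $u : (\sE,\sigma) \to (\sE',\sigma')$ induces a morphism $\bV(u) : \bV_S(\sE') \to \bV_S(\sE)$ carrying $0$ to $0$ and $\sigma'$ to $\sigma$.
It therefore induces a morphism of the cartesian squares, and in particular
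\[
  \Zer(u) : \Zer(\sigma') \to \Zer(\sigma).
\]

\subsubsection{}
\label{sssec:conormal}
The conormal sheaf of the zero section of $\bV_S(\sE)$ is $\sE$, naturally in $\sE$, by the transitivity triangle for $S \to \bV_S(\sE) \to S$.
By base change we get $\sN_{\Zer(\sigma)/S} \simeq \sE|_{\Zer(\sigma)}$, and the morphism of conormal sheaves induced by $\Zer(u)$ is the restriction of $u$ to $\Zer(\sigma')$.

\begin{lem}\label{lem:adj}
For a closed immersion $T \hook S$ and a cosection $(\sE,\sigma)$ on $S$, there is an isomorphism
\[
  \Maps_S(T, \Zer(\sigma)) \simeq \Maps_{/\sO_S}(\sE, \sI_T),
\]
natural in both arguments and compatible with base change in $S$.
\end{lem}

\begin{proof}
Each side is the space of nullhomotopies of the composite $\sE \xrightarrow{\sigma} \sO_S \to \sO_T$: the left by the definition of $\Zer(\sigma)$, and the right by the definition of $\sI_T$.
\end{proof}

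We write $\eta : \sE \to \sI_{\Zer(\sigma)}$ for the morphism corresponding to the identity of $\Zer(\sigma)$.
It is natural in $(\sE,\sigma)$.
For the coordinate cosection on $\A^n = \Spec \bZ[T_1,\ldots,T_n]$, its target is the ordinary ideal $(T_1,\ldots,T_n)$, and it sends the $k$th basis vector $e_k$ to $T_k$.


\section{Virtual Cartier divisors}
\label{sec:div}

\subsection{Divisors as cosections}

\subsubsection{}
A \emph{virtual Cartier divisor} on $S$ is a quasi-smooth closed immersion $D \hook S$ of virtual codimension one.
Equivalently, $D$ is locally on $S$ the zero locus of a single function; away from $D$ one takes the function $1$.
We denote the space of these by $\VDiv(S)$.
A \emph{generalized Cartier divisor} is a cosection $(\sL,s)$ with $\sL$ a line bundle.

\begin{prop}\label{prop:div}
Let $S$ be a derived scheme.
\begin{thmlist}
\item\label{div/unit}
For every generalized Cartier divisor $(\sL,s)$ on $S$, the morphism $\eta : \sL \to \sI_{\Zer(s)}$ is invertible.

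\item\label{div/maps}
For every such $(\sL,s)$ and every cosection $(\sE,\sigma)$, the map
\[
  \Zer : \Maps_{/\sO_S}(\sE,\sL) \to \Maps_S(\Zer(s),\Zer(\sigma))
\]
is invertible.

\item\label{div/equiv}
The assignment $(\sL,s) \mapsto \Zer(s)$ identifies the space of generalized Cartier divisors on $S$ with $\VDiv(S)$.
\end{thmlist}
\end{prop}

\begin{proof}
\ref{div/unit}
Locally, $(\sL,s)$ is pulled back from the coordinate cosection on $\A^1$.
There $\eta$ is multiplication by $T_1$ from $\bZ[T_1]$ to the ideal $(T_1)$, which is bijective.

\ref{div/maps}
Lemma~\ref{lem:adj} identifies this map with composition with $\eta : \sL \to \sI_{\Zer(s)}$.

\ref{div/equiv}
The assignment is fully faithful by \ref{div/maps}.
Let $D \in \VDiv(S)$.
By \ref{div/unit} the ideal $\sI_D$ is a line bundle, so Lemma~\ref{lem:adj} turns its identity into a morphism $c : D \to \Zer(\sI_D \to \sO_S)$.
We check locally that $c$ is invertible, and so assume $D = \Zer(s)$.
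Then $\Zer(\eta) \circ c$ corresponds to $\eta$, so it is the identity of $D$.
Since $\eta$ is invertible, so is $c$.
\end{proof}


\section{Blow-ups}
\label{sec:blow}

\subsection{Definition and main properties}

\subsubsection{}
\label{sssec:def}
Fix a quasi-smooth closed immersion $i : Z \hook X$ of derived schemes.
Following \cite{KR}, a \emph{virtual Cartier divisor on $S$ lying over $(X,Z)$} is a commutative square
\begin{equation}\label{eq:square}
  \begin{tikzcd}
    D \ar[hookrightarrow]{r}\ar{d}{g} & S \ar{d}{f} \\
    Z \ar[hookrightarrow]{r}{i} & X
  \end{tikzcd}
\end{equation}
such that
\begin{enumerate}[label=(\alph*)]
\item $D \hook S$ is a virtual Cartier divisor;
\item the classical truncation of the square is cartesian in classical schemes;
\item the induced morphism $g^*\sN_{Z/X} \to \sN_{D/S}$ is surjective.
\end{enumerate}

Put $S_Z = S \times_X Z$.
Once $f$ is given, the square amounts to a morphism $h : D \to S_Z$.
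Condition (b) then says that $h_\cl$ is invertible.
By base change for cotangent complexes, (c) says that $h^*\sN_{S_Z/S} \to \sN_{D/S}$ is surjective.

\subsubsection{}
The three conditions are stable under base change and \'etale-local in $S$, and derived schemes affine over $S_Z$ satisfy \'etale descent.
Hence these squares are the $S$-points of a derived stack $\Bl_Z X$, the \emph{blow-up}.
Remembering only $f$ defines a morphism $\pi : \Bl_Z X \to X$.

\begin{thm}[Khan--Rydh]\label{thm:all}
For any quasi-smooth closed immersion of derived schemes $i : Z \hook X$, the following hold.
\begin{thmlist}
\item\label{all/rep}
$\Bl_Z X$ is a derived scheme.

\item\label{all/bc}
For every morphism of derived schemes $X' \to X$, there is a canonical isomorphism $\Bl_{Z \times_X X'} X' \simeq (\Bl_Z X) \times_X X'$.

\item\label{all/cov}
Every quasi-smooth closed immersion $X \hook Y$ induces, functorially, a quasi-smooth closed immersion $\Bl_Z X \hook \Bl_Z Y$ over $Y$.

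\item\label{all/exc}
The universal virtual Cartier divisor $E \hook \Bl_Z X$ lying over $(X,Z)$ is canonically isomorphic to $\bP_Z(\sN_{Z/X})$ over $Z$.

\item\label{all/proper}
The morphism $\pi$ is proper and quasi-smooth, and it maps $\Bl_Z X \smallsetminus E$ isomorphically onto $X \smallsetminus Z$.

\item\label{all/classical}
If $X$ and $Z$ are classical, then so is $\Bl_Z X$, and it is the classical blow-up of $X$ in $Z$.

\item\label{all/trunc}
For arbitrary $X$ and $Z$, there is a canonical isomorphism $(\Bl_Z X)_\cl \simeq \Proj \Sym(\pi_0 \sI_Z)$ over $X_\cl$, where $\Proj$ and $\Sym$ are underived.

\item\label{all/div}
If $Z$ is a virtual Cartier divisor on $X$, then $\pi$ is an isomorphism.

\item\label{all/id}
If $i$ is the identity, then $\Bl_Z X = \varnothing$.
\end{thmlist}
\end{thm}

The proof is in Subsect.~\ref{ssec:proof}.
Part \ref{all/classical} contains the universal property recalled in the introduction:

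\begin{cor}
If $Z \hook X$ is a regular closed immersion of classical schemes, then the lifts of any morphism $S \to X$ to the classical blow-up correspond to the virtual Cartier divisors on $S$ lying over $(X,Z)$ via that morphism.
\end{cor}

\subsection{The origin in affine space}

\subsubsection{}
\label{sssec:Bn}
For $n \geqslant 0$, let $B_n = \bV_{\bP^{n-1}}(\sO(1))$ be the total space of the tautological line bundle.
This is a classical scheme.
Its points with values in a derived scheme $S$ are the diagrams
\begin{equation}\label{eq:diagram}
  \sO_S^n \xrightarrow{\;u\;} \sL \xrightarrow{\;s\;} \sO_S,
  \qquad \sL \text{ a line bundle},
\end{equation}
in which $u$ is surjective.

Any diagram \eqref{eq:diagram}, whether or not $u$ is surjective, exhibits $u$ as a morphism of cosections $(\sO_S^n, su) \to (\sL,s)$.
It thus determines a square \eqref{eq:square} for $\{0\} \hook \A^n$, naturally in $S$, by
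\[
  f = su, \qquad D = \Zer(s), \qquad h = \Zer(u) : D \to \Zer(f) = S \times_{\A^n} \{0\}.
\]

\begin{prop}\label{prop:special}
This construction is an isomorphism $B_n \simeq \Bl_{\{0\}} \A^n$.
\end{prop}

\begin{proof}
We first show that it identifies the space of all diagrams \eqref{eq:diagram} with the space of all squares satisfying (a).
The former maps to the space of pairs $(f,(\sL,s))$, and the latter to the space of pairs $(f,D)$.
These two bases are identified by Proposition~\ref{prop:div}\ref{div/equiv}.
On fibres we obtain the map
\[
  \Zer : \Maps_{/\sO_S}\bigl((\sO_S^n,f),(\sL,s)\bigr) \to \Maps_S(\Zer(s),\Zer(f)),
\]
which is invertible by Proposition~\ref{prop:div}\ref{div/maps}.

It remains to see that (b) and (c) together are equivalent to the surjectivity of $u$.
Condition (b) says that $\pi_0(s)$ and $\pi_0(su)$ have the same image.
By \ref{sssec:conormal}, condition (c) says that $u|_D$ is surjective.
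Both hold if $u$ is surjective.
Conversely, assume (b) and (c), and let $x$ be a point of $S$.
If $x \in D$, then $u(x) \neq 0$ by (c).
If $x \notin D$, then $(su)(x) \neq 0$ by (b), so again $u(x) \neq 0$.
As $\sL$ has rank one, $u$ is surjective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
\label{ssec:proof}

\subsubsection{Proof of \ref{all/bc}}
By \ref{sssec:def}, the space of lifts of $S \to X$ to $\Bl_Z X$ is expressed purely in terms of the morphism $S_Z \to S$.
For $S$ over $X'$, this morphism is unchanged when $(X,Z)$ is replaced by $(X', Z \times_X X')$.

\subsubsection{Proof of \ref{all/rep}}
By \ref{all/bc} and Proposition~\ref{prop:special}, the morphism $\pi$ is, Zariski-locally on $X$, a base change of
\[
  B_n \to \A^n, \qquad (\sL,u,s) \mapsto su.
\]
So the stack $\Bl_Z X$ has an open cover by derived schemes, and is therefore a derived scheme.

The universal square is locally obtained by the same base change.
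From now on we refer to $\{0\} \hook \A^n$ as the \emph{model case}.

\subsubsection{Proof of \ref{all/div} and \ref{all/id}}
These reduce to the model cases $n=1$ and $n=0$.
If $n = 1$, then $u$ is invertible, so $B_1 \to \A^1$ is an isomorphism.
If $n=0$, then $B_0$ lies over $\bP^{-1} = \varnothing$.

\subsubsection{Proof of \ref{all/exc}}
The surjection (c) of the universal square defines a morphism $E \to \bP_Z(\sN_{Z/X})$, compatibly with base change in $X$.
It suffices to show that it is invertible in the model case.
There $E = \Zer(s)$ is the zero section $\bP^{n-1} \hook B_n$.
By \ref{sssec:conormal} the surjection (c) is $u|_E$, that is, the universal quotient $\sO^n \to \sO(1)$.
The morphism is thus the identity of $\bP^{n-1}$.

\subsubsection{Proof of \ref{all/proper}}
Properness and quasi-smoothness are local on the target and stable under base change.
In the model case $\pi$ factors as
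\[
  B_n = \bV_{\bP^{n-1}}(\sO(1)) \xrightarrow{\;\bV(u)\;} \bV_{\bP^{n-1}}(\sO^n) = \bP^{n-1} \times \A^n \longrightarrow \A^n.
\]
Locally on $\bP^{n-1}$, and in a suitable basis, the first arrow is the inclusion of a coordinate axis, so it is a quasi-smooth closed immersion.
The second arrow is smooth and proper.

By (b), the complement of $E$ is $\pi^{-1}(X \smallsetminus Z)$.
By \ref{all/bc} this is the blow-up of $X \smallsetminus Z$ in the empty divisor, which is $X \smallsetminus Z$ by \ref{all/div}.

\subsubsection{Proof of \ref{all/trunc}}
The universal square induces a morphism of ideals $\varphi : \pi^*\sI_Z \to \sI_E$, compatibly with base change in $X$.
Its target is a line bundle by Proposition~\ref{prop:div}\ref{div/unit}.
In the model case we have $\sI_Z = I := (T_1,\ldots,T_n)$ and $\sI_E = \sL$, and naturality of $\eta$ shows that $\varphi$ sends $T_k$ to $u_k := u(e_k)$.
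So $\varphi$ is surjective in the model case, hence always.

Since $\Proj \Sym$ classifies invertible quotients \cite[Prop.~4.2.3]{EGAII}, $\pi_0(\varphi)$ defines a morphism
\[
  (\Bl_Z X)_\cl \to \Proj \Sym(\pi_0 \sI_Z).
\]
Truncation turns derived base change, of derived schemes and of connective modules, into ordinary base change.
It is therefore enough to show that this morphism is invertible in the model case.

The module $I$ is the quotient of the free module on $e_1,\ldots,e_n$ by the elements $T_j e_k - T_k e_j$.
A point of $\Proj\Sym(I)$ with values in a classical scheme $S$ thus consists of functions $f = (f_1,\ldots,f_n)$ and an invertible quotient $u : \sO_S^n \to \sL$ with
\[
  f_j u_k = f_k u_j \qquad \text{for all } j,k.
\]
We must show that $f = su$ for a unique $s : \sL \to \sO_S$.
This is a local question, so assume that $u_k$ is a basis of $\sL$ and write $u_j = x_j u_k$.
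The only candidate is given by $s(u_k) = f_k$.
The relations read $f_j = x_j f_k$, so this candidate does satisfy $s(u_j) = f_j$ for all $j$.

\subsubsection{Proof of \ref{all/classical}}
\label{sssec:classical}
Let $X$ and $Z$ be classical.
By \ref{all/exc} and \ref{all/proper}, both $E$ and its complement are classical.
Cover $\Bl_Z X$ by affine opens $\Spec(R)$ on which $E$ is the zero locus of a function $t$.
Then $R[t^{-1}]$ is discrete, and so is the cofibre $C$ of $t : R \to R$, which is the ring of functions on $E \cap \Spec(R)$.
The exact sequence
\[
  0 = \pi_{k+1}(C) \to \pi_k(R) \xrightarrow{\;t\;} \pi_k(R)
\]
shows that $t$ acts injectively on $\pi_k(R)$ for every $k \geqslant 0$.
Hence the maps
\begin{equation}\label{eq:inj}
  \pi_k(R) \to \pi_k(R)[t^{-1}] = \pi_k(R[t^{-1}])
\end{equation}
are injective.
Taking $k > 0$, we find that $\Bl_Z X$ is classical.

Now $\sI_Z$ is the ordinary ideal of $Z$, and $\Bl_Z X = \Proj\Sym(\sI_Z)$ by \ref{all/trunc}.
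The classical blow-up $\Proj \bigoplus_d \sI_Z^d$ is a closed subscheme of this, and the two agree over $X \smallsetminus Z$.
Its ideal in $R$ therefore maps to zero in $R[t^{-1}]$, and so it vanishes by \eqref{eq:inj} for $k = 0$.

\subsubsection{Proof of \ref{all/cov}}
Let $j : X \hook Y$ be a quasi-smooth closed immersion.
After shrinking $Y$ around any given point, we may assume that $Y$ is affine, that $X$ is the zero locus of $m$ functions on $Y$, and that $Z$ is the zero locus of $n$ functions on $X$.
The latter lift to $Y$ up to homotopy, because $\sO_Y \to \sO_X$ is surjective.
Thus, locally on $Y$, the chain $Z \hook X \hook Y$ is a base change of
\begin{equation}\label{eq:flag}
  \{0\} \hook \A^n \xrightarrow{\;\bV(p)\;} \A^{n+m},
\end{equation}
where $p : \sO^{n+m} \to \sO^n$ is the projection.
In particular $Z \hook Y$ is quasi-smooth.

Replacing $f$ by $j \circ f$ turns a square \eqref{eq:square} for $(X,Z)$ into one for $(Y,Z)$ with the same divisor.
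This operation is compatible with composition in $j$ and with base change in $Y$.
We have to show that it preserves (b) and (c), and that the resulting morphism $\Bl_Z X \to \Bl_Z Y$ is a quasi-smooth closed immersion.
Both claims can be checked for the chain \eqref{eq:flag}.

There the operation replaces $f$ by $fp$ and $h$ by $\Zer(p) \circ h$.
In terms of diagrams \eqref{eq:diagram}, it is
\[
  (\sL,u,s) \mapsto (\sL,up,s).
\]
If $u$ is surjective then so is $up$, which proves the first claim.
The formula also exhibits $B_n \to B_{n+m}$ as the base change of the linear embedding $\bP^{n-1} \hook \bP^{n+m-1}$ along $B_{n+m} \to \bP^{n+m-1}$, which proves the second.
\qed


\end{document}
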